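\documentclass{article}
\usepackage{latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\vertex{\circle*{0.3}}

\begin{document}

\begin{center}
{\LARGE {\bf Recognizing quasi-parity graphs\\[0.3em] is coNP-complete}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\small {\bf Abstract.} An ``even pair'' is a pair of non-adjacent
vertices joined by no chordless path of odd length.  In 1987 Meyniel
used this notion to define two classes of perfect graphs.  A graph is
strict quasi-parity if each of its induced subgraphs is a clique or
has an even pair.  It is quasi-parity if each of its induced subgraphs
on at least two vertices has an even pair or has one in its
complement.  We settle the question of recognizing these classes by
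proving that both problems are coNP-complete.  They remain so for
perfect graphs of chromatic number at most $4$ and $5$ respectively.
We also prove that every bipartite graph is an induced subgraph of a
minimal forbidden graph, for each of the two classes.  So the number
of minimal forbidden graphs on at most $n$ vertices is
$2^{\Theta(n^2)}$.
\end{quote}

\section{Introduction}

A graph is \emph{perfect} when the chromatic number and the clique
number agree on each of its induced subgraphs.  A \emph{hole} is a
chordless cycle of length at least $4$, an \emph{antihole} is the
complement of a hole, and a graph is \emph{Berge} if it contains no
odd hole and no odd antihole.  (Throughout, ``contains'' refers to
induced subgraphs.)  The perfect graphs are exactly the Berge graphs
\cite{CRST}, and they can be recognized in polynomial time
\cite{CCLSV}.

Two non-adjacent vertices form an \emph{even pair} if no chordless
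path between them has an odd number of edges.  Identifying the two
vertices of an even pair preserves perfection and the chromatic number
\cite{FU}, and a minimal imperfect graph has no even pair \cite{Mey}.
This makes even pairs a tool both for coloring graphs and for proving
them perfect.  Meyniel \cite{Mey} defined the classes on which the
tool is always available.  A graph is \emph{strict quasi-parity} (SQP)
if each of its induced subgraphs is a clique or has an even pair.  It
is \emph{quasi-parity} (QP) if, for each induced subgraph $H$ on at
least two vertices, $H$ or its complement $\overline H$ has an even
pair.  Every SQP graph is QP, and every QP graph is perfect.

Much work has gone into placing known families inside these classes;
see the survey \cite{EPS}.  Meyniel graphs, weakly triangulated graphs
and perfectly orderable graphs are SQP, and bull-free Berge graphs are
QP \cite{FMP}.  The first three results are subsumed by a theorem of
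Maffray and Trotignon.  A \emph{prism} is a graph made of two disjoint
triangles, three disjoint paths linking one to the other, and no
further edge.  Let ${\cal A}$ be the class of graphs with no odd hole,
no antihole of length at least $5$ and no prism.

\begin{theorem}[\cite{MT}]\label{thm:mt}
Every graph in ${\cal A}$ is a clique or has an even pair.
\end{theorem}

They proved in fact that these graphs are perfectly contractile in the
sense of Bertschi \cite{Ber}, and their method led to a shortening of
the proof of the Strong Perfect Graph Theorem \cite{CS09}.  Behind
their paper lies the wider question of understanding which Berge
graphs lack even pairs.  Two precise forms of it appear in the list of
open problems \cite{AIM}, where they were recorded by Maffray.

\begin{problem}[\cite{AIM}]\label{pb:rec}
Is there a polynomial-time algorithm that decides whether a Berge
graph is QP?  Is there one for SQP?
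\end{problem}

\begin{conjecture}[Hougardy; see \cite{AIM,EPS}]\label{conj:h}
Every minimal non-SQP graph is an odd hole, an antihole, or the line
graph of a bipartite graph.
\end{conjecture}

Testing a given pair of vertices is coNP-complete in general graphs
\cite{Bie}.  This says nothing about Problem~\ref{pb:rec}, because in
Berge graphs the test is polynomial.  The earlier results point
towards a positive answer.  Planar SQP graphs can be recognized in
cubic time \cite{LMR}, and so can the class ${\cal A}$ in polynomial
time \cite{MT2}.  Chudnovsky and Seymour \cite{CS12} proved that a
$3$-connected $3$-colorable Berge graph with no even pair and no
clique cutset is the line graph of a bipartite graph or the complement
of one.  Our main result shows that a fourth color is enough to make
the problem intractable.

\begin{theorem}\label{thm:main}
\mbox{}
\begin{enumerate}
\item Deciding whether a graph is SQP is coNP-complete, even for
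$4$-colorable Berge graphs.
\item Deciding whether a graph is QP is coNP-complete, even for
$5$-colorable Berge graphs.  Moreover, on these inputs, membership is
coNP-hard for every class that includes SQP and is included in QP.
\end{enumerate}
\end{theorem}

So, unless NP${}={}$coNP, no structure theorem can supply polynomially
checkable certificates of membership for either class.  Our second
result needs no complexity assumption.  It shows that
Conjecture~\ref{conj:h} is very far from describing the forbidden
graphs.

\begin{theorem}\label{thm:univ}
Every bipartite graph is an induced subgraph of a $5$-colorable
minimal non-SQP graph, and of a $5$-colorable minimal non-QP graph.
\end{theorem}

Section~\ref{sec:lem} gives the construction and some technical
lemmas.  Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}
and Theorem~\ref{thm:univ} in Section~\ref{sec:more}.

Our graphs have two sides, each made of many prism-like pieces.  Each
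piece has one weak spot, a pair of vertices that is even unless
suitable pieces of the other side are present.  A subgraph with no
even pair must therefore contain a cycle of pieces supporting one
another, and we arrange that such cycles encode satisfying
assignments.  The way one side is attached to the other is modelled on
the co-connected sets and outer paths of \cite{RR,MT} and on the major
vertices of \cite{CRST}.  The argument about line graphs in
Lemma~\ref{lem:arm} follows Hougardy \cite{Hou}.
Lemma~\ref{lem:sat} is a variant of the reduction for paths with
forbidden pairs \cite{GMO}.

We say that a vertex \emph{sees} its neighbours and \emph{misses} the
other vertices.  For vertices $u,v$ of a path $P$, the subpath between
them is $P[u,v]$.  An \emph{obstruction} is a graph that is not a
clique and has no even pair.  It is \emph{minimal} if it contains no
other obstruction.  The minimal obstructions are exactly the minimal
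non-SQP graphs.

\section{Some technical lemmas}\label{sec:lem}

We start with some standard facts.  A vertex $u$ \emph{dominates} a
vertex $v$ if $u$ misses $v$ and sees all its neighbours.  A vertex is
\emph{simplicial} if its neighbours form a clique.

\begin{lemma}\label{lem:min}
A minimal obstruction $H$ has no dominated vertex, no vertex that sees
all the others, no clique cutset (empty or not), and no simplicial
vertex.
\end{lemma}
\emph{Proof.} If $u$ dominates $v$ then $\{u,v\}$ is an even pair.  If
$u$ sees all other vertices then $H\setminus u$ is an obstruction.
Let $K$ be a clique cutset and $C$ be a component of $H\setminus K$.
A chordless path with both ends in $C\cup K$ stays in $C\cup K$.  So
this set induces a graph with no even pair, which is a clique by
minimality.  As this holds for every $C$, two vertices in different
components form an even pair, a contradiction.  Finally, a simplicial
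vertex either sees all other vertices or has a clique cutset as its
neighbourhood.  \hfill$\Box$

\medskip

A \emph{network} $D$ is a directed graph whose nodes are partitioned
into \emph{groups}, and whose groups are divided between two
\emph{sides}, in such a way that:
\begin{itemize}
\item every arc goes from one side to the other, and there is no
directed cycle of length $2$;
\item the out-neighbours of any one node all lie in one group.
\end{itemize}
We write $\alpha\to\beta$ for an arc.  A directed cycle is
\emph{rainbow} if it has at most one node in each group.

From a network $D$ we build two graphs, $G_1(D)$ and $G_2(D)$, said to
be of \emph{type~$1$} and of \emph{type~$2$}.  Each has two sides,
corresponding to those of $D$.  A side is built as follows (see
Figure~\ref{fig:arms}).
\begin{itemize}
\item Take one edge $pp'$, called the \emph{base} of the side.
\item For each group of the side, take a new set of vertices, called
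the \emph{body} of the group.  Two adjacent vertices of the body form
its \emph{head}.

In type~$1$ the body is $\{b,b'\}$, the edges are $bb'$, $pb$, $p'b'$,
and the head is $\{b,b'\}$.

In type~$2$ the body is $\{b,f,g,h,y\}$, the edges are $bf$, $bg$,
$fg$, $fh$, $gy$, $hy$, $pb$, $p'g$, $p'y$, and the head is $\{h,y\}$.
\item For each node $\alpha$ of the side, take a new path
$e_\alpha x_\alpha q_\alpha$, called the \emph{branch} of $\alpha$.
Join $e_\alpha$ to both vertices of the head of the group of $\alpha$.
The vertex $q_\alpha$ is the \emph{tip} of $\alpha$.
\end{itemize}
There is no other edge inside a side.  The vertices of a body and of
the branches attached to it are said to belong to the corresponding
group.  The \emph{arm} $A_\alpha$ consists of the branch of $\alpha$
and the body of its group.

\begin{figure}[htb]
\unitlength=0.45cm
\begin{center}
\begin{picture}(24,6.5)(-1,-1.5)
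\multiput(0,1)(0,2){2}{\vertex}
\multiput(2,1)(0,2){2}{\vertex}
\multiput(4,2)(1.5,0){3}{\vertex}
\multiput(0,1)(0,2){2}{\line(1,0){2}}
\multiput(0,1)(2,0){2}{\line(0,1){2}}
\put(2,1){\line(2,1){2}}\put(2,3){\line(2,-1){2}}
\put(4,2){\line(1,0){3}}
\put(-0.3,3.4){$p$}\put(-0.3,0.1){$p'$}
\put(1.8,3.4){$b$}\put(1.8,0.1){$b'$}
\put(3.9,2.4){$e$}\put(5.3,2.4){$x$}\put(6.8,2.4){$q$}
\put(3.5,-1.4){\makebox(0,0){Type $1$}}
\multiput(11,4)(2,0){4}{\vertex}
\multiput(11,0)(6,0){2}{\vertex}
\put(14,2){\vertex}
\multiput(19,2)(1.5,0){3}{\vertex}
\multiput(11,0)(0,4){2}{\line(1,0){6}}
\multiput(11,0)(6,0){2}{\line(0,1){4}}
\put(14,2){\line(-1,2){1}}\put(14,2){\line(1,2){1}}
\put(11,0){\line(3,2){3}}\put(14,2){\line(3,-2){3}}
\put(17,0){\line(1,1){2}}\put(17,4){\line(1,-1){2}}
\put(19,2){\line(1,0){3}}
\put(10.7,4.4){$p$}\put(10,-0.2){$p'$}
\put(12.8,4.4){$b$}\put(14.8,4.4){$f$}\put(16.8,4.4){$h$}
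\put(14.5,2.1){$g$}\put(17.4,-0.3){$y$}
\put(19,2.4){$e$}\put(20.3,2.4){$x$}\put(21.8,2.4){$q$}
\put(16,-1.4){\makebox(0,0){Type $2$}}
\end{picture}
\end{center}
\caption{A base with one arm}\label{fig:arms}
\end{figure}

The base vertices and the tips are \emph{upper} vertices, and all
other vertices are \emph{lower}.  Two vertices are \emph{opposite} if
they are on different sides.  Opposite upper vertices are always
adjacent, and opposite lower vertices never are.  A lower vertex sees
all opposite upper vertices, with the following exceptions.
\begin{itemize}
\item In type~$1$, the only opposite vertices seen by $e_\alpha$ are
the tips $q_\beta$ with $\alpha\to\beta$.
\item In type~$2$, $e_\alpha$ misses the tips $q_\beta$ with
$\alpha\to\beta$.  In addition we may delete an arbitrary set $M$ of
edges, each joining a tip to the vertex $b$ of an opposite body.
\end{itemize}
The set $M$ serves only for Theorem~\ref{thm:univ}; for
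Theorem~\ref{thm:main} it is empty.

Call \emph{exposed} the vertices $e_\alpha$ and, in type~$2$, the
vertices $b$.  The exposed vertices form a stable set, and a vertex
that is not exposed sees every opposite upper vertex.  Note also that
no lower vertex sees both vertices of the base of its own side.

From now on $G$ denotes $G_1(D)$ or $G_2(D)$.  When we work on one
side, $pp'$ is the base of that side.

\begin{lemma}\label{lem:col}
$G_1(D)$ is $4$-colorable and $G_2(D)$ is $5$-colorable.
\end{lemma}
\emph{Proof.} In type~$1$, on the first side, give color $1$ to $p$,
the vertices $b'$ and the tips, and color $2$ to $p'$ and the vertices
$b,x_\alpha$.  Do the same on the second side with colors $3$ and $4$.
Give each $e_\alpha$ the color of the opposite vertex $p'$.

In type~$2$, on the first side, give color $1$ to $p$, the vertices
$f,y$ and the tips, and color $2$ to $p'$ and the vertices
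$b,h,x_\alpha$.  Do the same on the second side with colors $3$ and
$4$.  Give color $5$ to all vertices $g$ and $e_\alpha$.  \hfill$\Box$

\medskip

Consider a chordless path from $e_\alpha$ to an upper vertex of the
same side, whose interior consists of lower vertices of that side and
avoids $x_\alpha$.  By inspection, it is one of the following, where
$k$ is in the head and $\beta\ne\alpha$ is in the group of $\alpha$:
\begin{equation}\label{eq:list}
\begin{array}{ll}
\mbox{in both types:} & e_\alpha k e_\beta x_\beta q_\beta;\\
\mbox{in type $1$:} & e_\alpha bp,\quad e_\alpha b'p';\\
\mbox{in type $2$:} & e_\alpha yp',\quad e_\alpha hfgp',\quad
e_\alpha hfbp,\quad e_\alpha ygbp.
\end{array}
\end{equation}
All these paths have even length.

\begin{lemma}\label{lem:path}
Let $H$ be an induced subgraph of $G$.  Let $u,v$ be vertices of $H$
on the same side, both seeing all opposite upper vertices of $H$.  Let
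$P$ be a chordless $(u,v)$-path in $H$ of length at least $3$.
\begin{enumerate}
\item Every vertex of $P$ opposite to $u$ is lower, and its two
neighbours along $P$ are upper vertices of the side of $u$.
\item If $u,v$ are upper, then $P$ is odd if and only if it contains
the edge $pp'$.
\item If $u,v$ are upper and $P$ is odd, then every vertex of $P$
opposite to $u$ misses $p$ and $p'$, and its two neighbours along $P$
are tips of one group.
\end{enumerate}
\end{lemma}
\emph{Proof.} An opposite upper vertex of $H$ sees both $u$ and $v$,
so it is not on $P$.  Hence a maximal subpath $Q$ of $P$ made of
opposite vertices is preceded and followed by upper vertices of the
side of $u$.  If $Q$ has two or more vertices, then one of them is not
exposed.  It sees both of these upper vertices, which gives a chord.
This proves item~1.

For item~2, cut $P$ at its upper vertices.  The only piece of length
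$1$ that can occur is $pp'$.  A piece through an opposite vertex has
length $2$.  Any other piece has non-adjacent ends, so one of its ends
is a tip $q_\alpha$.  The piece then consists of
$q_\alpha x_\alpha e_\alpha$ followed by a path from (\ref{eq:list}),
and it is even.

For item~3, $P$ contains the edge $pp'$, so no other vertex of $P$
sees both $p$ and $p'$.  An opposite vertex of $P$ must therefore be a
vertex $e_\gamma$ in a graph of type~$1$.  The vertices opposite to
$e_\gamma$ that it sees are the tips of the out-neighbours of
$\gamma$, and these lie in one group.  \hfill$\Box$

\begin{lemma}\label{lem:tips}
Two tips of the same group form an even pair of $G$.
\end{lemma}
\emph{Proof.} Suppose that an odd chordless path $P$ joins them.  By
Lemma~\ref{lem:path} it contains the edge $pp'$, so
$P\setminus\{p,p'\}$ consists of two paths.  Each goes from a tip of
the group to a neighbour of $p$ or $p'$.  By item~3 of that lemma,
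each uses only vertices of the group and opposite vertices that miss
$p$ and $p'$.  So each ends in the body, which it must enter through
the head.  The two vertices of the head are adjacent, and this gives a
chord of $P$.  \hfill$\Box$

\begin{lemma}\label{lem:one}
Let $H$ be an induced subgraph of $G$ with at most one tip in each
group, and let $q_\alpha$ be a tip in $H$.
\begin{enumerate}
\item Every odd chordless path in $H$ from $p$ or $p'$ to $q_\alpha$
contains $e_\alpha$ and $x_\alpha$.  If it starts at $p'$, it also
contains the vertex $b$ of $A_\alpha$.
\item If $e_\alpha$ is in $H$ and sees all opposite upper vertices of
$H$, then $\{q_\alpha,e_\alpha\}$ is an even pair of $H$.
\end{enumerate}
\end{lemma}
\emph{Proof.} By Lemma~\ref{lem:path}, a path as in item~1 starts with
the edge of the base and has no opposite vertex.  So all its other
vertices belong to the group of $\alpha$.  It ends with
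$e_\alpha x_\alpha q_\alpha$, and if it starts with $p'p$ then its
third vertex is $b$.

For item~2, suppose that $P$ is an odd chordless path in $H$ from
$q_\alpha$ to $e_\alpha$.  It avoids their common neighbour
$x_\alpha$.  Let $u$ be its last upper vertex.  By item~1 of
Lemma~\ref{lem:path}, $u$ is on the side of $\alpha$, and all later
vertices of $P$ belong to the group of $\alpha$.  The only tip of this
group in $H$ is $q_\alpha$, and $x_\alpha\notin P$, so $u$ is $p$ or
$p'$.  Now $P[u,e_\alpha]$ is even by (\ref{eq:list}), and
$P[q_\alpha,u]$ is even by item~1.  This is a contradiction.
\hfill$\Box$

\medskip

The next lemma provides odd paths.  In it, $t$ is any lower vertex
opposite to $A_\alpha$ that is not exposed.  So, on the side of
$\alpha$, $t$ sees all upper vertices and no lower vertex.

\begin{lemma}\label{lem:arm}
Put $T=\{p,p',t\}$.
\begin{enumerate}
\item Any two non-adjacent vertices of $A_\alpha\cup\{p,p'\}$, other
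than the pair $\{q_\alpha,e_\alpha\}$, are joined by an odd chordless
path within $A_\alpha\cup T$.
\item Let $\beta$ be on the side of $\alpha$ but in another group.
Then any $z\in A_\alpha$ and $z'\in A_\beta$ are joined by an odd
chordless path within $A_\alpha\cup A_\beta\cup T$.
\end{enumerate}
\end{lemma}
\emph{Proof.} We drop the subscripts.  In type~$1$, up to the symmetry
that exchanges $p,b$ with $p',b'$, the paths required for item~1 are
$$ptqxeb',\quad pp'b'e,\quad pbex,\quad pp'b'exq,\quad bb'p'tqx,\quad
bexq.$$

In type~$2$, $A_\alpha\cup T$ induces the line graph of a subdivision
$R$ of $K_4$.  The four vertices of degree $3$ in $R$ correspond to
the triangles $tpp'$, $bfg$, $p'gy$ and $ehy$.  The six paths of $R$
that replace the edges of $K_4$, which we call \emph{threads}, have
edge-sets
$$\{p'\},\quad\{g\},\quad\{y\},\quad\{p,b\},\quad\{f,h\},\quad
\{t,q,x,e\}.$$
The first three threads meet at one vertex and the other three are
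even, so $R$ is bipartite.  The two vertices considered in item~1 are
disjoint edges $u_1v_1$ and $u_2v_2$ of $R$ lying on different
threads.  Choose the names so that $u_1,u_2$ are in the same class of
the bipartition.

Suppose that $R\setminus\{v_1,v_2\}$ has a $(u_1,u_2)$-path.  Adding
the two given edges produces a path of $R$ with an even number of
edges, and these edges form the desired odd chordless path in the line
graph.  The same works with the $u_i$ and $v_i$ exchanged.  So we may
assume that each of $\{u_1,u_2\}$, $\{v_1,v_2\}$ separates the two
vertices of the other pair.  In a subdivision of $K_4$, a cutset of
size two lies on one thread and leaves two components, one of which is
the part of the thread strictly between its two vertices.  Hence
$v_1,v_2$ lie on a thread, one of $u_1,u_2$ is an interior vertex of
that thread, and the other lies on it too.  Then both edges are on
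this thread, a contradiction.  This proves item~1.

For item~2, the following table gives, for each vertex $z$ of an arm
and each $k\in T$, a chordless path $P(z,k)$ from $z$ to $k$.  When a
row lists several vertices $z$, take the subpath that starts at $z$.
$$\begin{array}{c|c|l|l|l|c}
\mbox{type} & z & P(z,p) & P(z,p') & P(z,t) & k(z)\\ \hline
1 & b & bp & bb'p' & bexqt & p\\
1 & b' & b'bp & b'p' & b'exqt & p'\\
1 & e,x,q & qxebp & qxeb'p' & exqt & t\\ \hline
2 & b & bp & bgp' & bfhexqt & p\\
2 & g & gbp & gp' & gfhexqt & p'\\
2 & y & yhfbp & yp' & yexqt & p'\\
2 & f,h,e,x,q & qxehfbp & qxehfgp' & fhexqt & t
\end{array}$$
In every case:
\begin{itemize}
\item no interior vertex of $P(z,k)$ sees a vertex of $T\setminus\{k\}$;
\item $z$ sees no vertex of $T\setminus\{k(z)\}$;
\item the parity of $P(z,k(z))$ differs from that of the other two paths.
\end{itemize}
There is no edge between $A_\alpha$ and $A_\beta$.  If $k(z)=k(z')=k$,
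write $T=\{k,l,m\}$ and consider the sets $P(z,k)\cup P(z',k)$ and
$P(z,l)\cup P(z',m)$.  If $k(z)=k$ and $k(z')=l$ are different, write
$T=\{k,l,m\}$ and consider $P(z,k)\cup P(z',l)$ and
$P(z,m)\cup P(z',m)$.  In either case the two sets induce chordless
$(z,z')$-paths of different parities.  \hfill$\Box$

\section{Proof of Theorem \protect{\ref{thm:main}}}\label{sec:proof}

We first show that obstructions in $G$ come from rainbow cycles of
$D$.

\begin{lemma}\label{lem:find}
Let $H$ be a minimal obstruction contained in $G$.  Then $D$ has a
rainbow cycle $C$ such that $H$ contains both bases and, for every
node $\alpha$ of $C$, the branch of $\alpha$ and the vertex $b$ of
$A_\alpha$.
\end{lemma}
\emph{Proof.} By Lemma~\ref{lem:tips}, $H$ has at most one tip in each
group.  Let $S_1,S_2$ be the sets of upper vertices of $H$ on the two
sides.  We claim that:
\begin{equation}\label{eq:wit}
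\parbox{0.8\linewidth}{If $z\in S_j$ misses an opposite vertex $v$ of
$H$, then some $w\in S_j$ sees $v$ and misses $z$.}
\end{equation}
Indeed $v$ is exposed, so its neighbours on its own side are not
exposed, and $z$ sees them all.  Its other neighbours in $H$ are in
$S_j$.  By Lemma~\ref{lem:min}, $z$ does not dominate $v$, and
(\ref{eq:wit}) follows.

\medskip
{\bf Case 1:} \emph{$S_1$ and $S_2$ are both cliques.}

Then $S_1\cup S_2$ is a clique.  It is neither the whole of $H$ nor a
cutset, so $H$ has lower vertices and they all belong to one group,
say on the first side.  By (\ref{eq:wit}), a vertex of $S_2$ would see
all other vertices of $H$, so $S_2$ is empty.  As $H$ has no
simplicial vertex, we find successively that it has no tip, no vertex
$x_\alpha$ and no vertex $e_\alpha$.  So $H$ is contained in the graph
$F$ induced by one base and one body.

In type~$1$, $F$ is a hole of length $4$.  In type~$2$, $F$ is the
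line graph of a bipartite graph (see the proof of
Lemma~\ref{lem:arm}), so it is Berge.  Its only triangles are $bfg$
and $p'gy$, which meet, whereas a prism or an antihole of length at
least $6$ has two disjoint triangles.  In both types $F\in{\cal A}$,
and $H$ contradicts Theorem~\ref{thm:mt}.

\medskip
{\bf Case 2:} \emph{Some $S_i$ is not a clique.}

Let $S_j$ be the other set.  The set $S_i$ contains a tip.  It also
contains both $p$ and $p'$, for otherwise any two non-adjacent
vertices of $S_i$ would form an even pair of $H$ by
Lemma~\ref{lem:path}.

Let $q_\alpha$ be any tip in $S_i$.  Since $\{p',q_\alpha\}$ is not an
even pair, Lemma~\ref{lem:one} shows that $H$ contains $e_\alpha$,
$x_\alpha$ and the vertex $b$ of $A_\alpha$.  Since
$\{q_\alpha,e_\alpha\}$ is not an even pair, the same lemma shows that
some $z\in S_j$ misses $e_\alpha$.  By (\ref{eq:wit}), some $w\in S_j$
sees $e_\alpha$ and misses $z$.  In particular $S_j$ is not a clique.
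Moreover $S_j$ contains a tip $q_\beta$ with $\alpha\to\beta$, namely
$w$ in type~$1$ and $z$ in type~$2$.

Since $S_j$ is not a clique, the same reasoning applies to it.  So, in
the non-empty set of nodes whose tips are in $H$, every node has an
out-neighbour.  This set therefore includes a directed cycle $C$.  The
cycle is rainbow because $H$ has at most one tip in each group.
\hfill$\Box$

\begin{lemma}\label{lem:berge}
$G$ is Berge.
\end{lemma}
\emph{Proof.} Odd holes and odd antiholes have no even pair, so each
of them contains a minimal obstruction.  By Lemma~\ref{lem:find}, a
minimal obstruction in $G$ contains a triangle
$q_\alpha x_\alpha q_\beta$, where $\alpha\to\beta$, and a stable set
$\{p,e_\alpha,q_\alpha\}$.  But an odd hole has no triangle, and an
antihole has no stable set of size $3$.  \hfill$\Box$

\medskip

Now we prove the converse.  For a rainbow cycle $C$, let $H_C$ be the
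subgraph of $G$ induced by the two bases and the arms of the nodes of
$C$.  Note that $C$ has at least two nodes on each side.

\begin{lemma}\label{lem:noep}
$H_C$ has no even pair.
\end{lemma}
\emph{Proof.} Let $u,v$ be non-adjacent vertices of $H_C$.  We find an
odd chordless $(u,v)$-path in $H_C$.  For a node $\alpha$ of $C$, let
$\alpha^+$ be its successor on $C$.

\emph{Suppose that $u,v$ are on the same side.} Apply
Lemma~\ref{lem:arm}, taking for $t$ a head vertex of an opposite arm
of $H_C$.  The only pairs not covered are those of the form
$\{q_\alpha,e_\alpha\}$.  For such a pair, let $z$ be an opposite
upper vertex of $H_C$ that misses $e_\alpha$: a base vertex in
type~$1$, and $q_{\alpha^+}$ in type~$2$.  Let $k$ be a head vertex of
$A_\alpha$.  Then $q_\alpha zke_\alpha$ is a chordless path of length
$3$.

\emph{Suppose that $u,v$ are opposite and $u$ is upper.} Then $v$ is
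exposed.  On the side of $u$ there is an upper vertex $w$ of $H_C$
that sees $v$ and misses $u$.  In type~$1$ we have $v=e_\alpha$ for
some $\alpha$, and we take $w=q_{\alpha^+}$.  In type~$2$, $u$ is a
tip and we take a base vertex.  Let $a$ be a base vertex on the side
of $v$ that misses $v$.  Then $uawv$ is a chordless path of length
$3$.

\emph{Suppose that $u,v$ are opposite and both lower.} We look for an
upper vertex $s$ of $H_C$, on the side of $v$, that sees $u$ and
misses $v$.  If $u$ sees the two base vertices of that side, one of
them will do.  If not, then $G$ has type~$1$ and $u=e_\alpha$ for some
$\alpha$; then $s=q_{\alpha^+}$ will do unless $v=x_{\alpha^+}$.  In
the same way we look for an upper vertex $s'$, on the side of $u$,
that sees $v$ and misses $u$.  If both exist, then $uss'v$ is a
chordless path of length $3$.

Otherwise, up to symmetry, $G$ has type~$1$, $u=e_\alpha$ and
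$v=x_\beta$ with $\beta=\alpha^+$.  Let $b_\alpha,b_\beta$ be the
vertices $b$ of the two arms, and let $p$ be the base vertex that sees
$b_\beta$ on the side of $\beta$.  Then
$e_\alpha b_\alpha p\,b_\beta e_\beta x_\beta$ is a chordless path of
length $5$.  \hfill$\Box$

\begin{lemma}\label{lem:comp}
Suppose that $G$ has type~$2$ and that every vertex $b$ of $H_C$ sees
some opposite tip of $H_C$.  Then $\overline{H_C}$ has no even pair.
\end{lemma}
\emph{Proof.} If $u'uvv'$ is a chordless path of $H_C$, then $uv'u'v$
is a chordless path of length $3$ in the complement.  So it suffices
to show that every edge $uv$ of $H_C$ is the middle edge of a
chordless path on four vertices.

\emph{Suppose that $u,v$ are on the same side.} Then they lie in
$A_\alpha\cup\{p,p'\}$ for some node $\alpha$ of $C$.  Let $t$ be an
opposite vertex $f$ of $H_C$.  The edge $uv$ lies on one of the holes
$$pbfhyp',\qquad tpbgyexq,\qquad tp'gfhexq.$$
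They have length at least $6$, so the desired path exists.

\emph{Suppose that $u,v$ are opposite and both upper.} Take for $u'$ a
vertex $f$ on the side of $v$, and for $v'$ a vertex $f$ on the side
of $u$.

\emph{Suppose that $u,v$ are opposite, $u$ is upper and $v$ is lower.}
We first note that $v$ sees some opposite tip of $H_C$.  For the
vertices $b$ this is the hypothesis.  A vertex $e_\alpha$ misses only
one opposite tip of $H_C$, because its out-neighbours are in one group
and $C$ is rainbow; and there are at least two such tips.  The other
lower vertices are not exposed.  Now, if $u$ is a base vertex, let
$v'$ be a tip of $H_C$ on the side of $u$ that sees $v$.  If $u$ is a
tip, let $v'$ be a base vertex on the side of $u$.  In both cases $v'$
sees $v$ and misses $u$.  Let $u'$ be a lower neighbour of $u$ in
$H_C$ on the side of $u$.  Then $u'$ misses $v$ and $v'$, and $u'uvv'$
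is chordless.  \hfill$\Box$

\begin{lemma}\label{lem:sat}
From an instance $\varphi$ of {\sc 3-Sat} one can build in polynomial
time a network $D$, of size linear in that of $\varphi$, which has a
rainbow cycle if and only if $\varphi$ is satisfiable.
\end{lemma}
\emph{Proof.} We may assume that every variable occurs with both
signs.  Let there be $r$ variables and $m$ clauses.  Take nodes
$s_1,\ldots,s_{r+m}$, with subscripts modulo $r+m$, each forming a
group by itself.  For each occurrence $o$ of a literal in a clause,
take a group $\{u_o,v_o\}$ of two new nodes.  Add arcs as follows.
\begin{itemize}
\item For each of the two literals of the $i$-th variable, add a
directed path from $s_i$ to $s_{i+1}$ whose interior nodes are the
$u_o$ for the occurrences $o$ of that literal.
\item For each occurrence $o$ in the $j$-th clause, add the directed
path $s_{r+j}v_os_{r+j+1}$.
\end{itemize}
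A directed cycle passes through all the $s_i$.  It amounts to a choice
of one literal for each variable, which we declare false, and of one
occurrence in each clause.  It is rainbow exactly when none of the
chosen occurrences is that of a false literal.  So a rainbow cycle
exists if and only if $\varphi$ is satisfiable.

Put all these nodes on the first side.  Subdivide every arc once and
put the new nodes on the second side.  Two new nodes are in the same
group when their arcs had the same tail.  The result is a network.  A
directed cycle meets each new group at most once, so the rainbow
cycles correspond to those before the subdivision.  \hfill$\Box$

\medskip

We can now complete the proof of Theorem~\ref{thm:main}.  Given
$\varphi$, build $D$ by Lemma~\ref{lem:sat}, and then $G_1(D)$ and
$G_2(D)$ with $M=\emptyset$.  By Lemmas~\ref{lem:col}
and~\ref{lem:berge}, these graphs are Berge and are respectively
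$4$-colorable and $5$-colorable.  If $\varphi$ is not satisfiable,
then by Lemma~\ref{lem:find} they contain no obstruction, so both are
SQP.  If $\varphi$ is satisfiable, then $G_1(D)$ is not SQP by
Lemma~\ref{lem:noep}, and $G_2(D)$ is not QP by Lemmas~\ref{lem:noep}
and~\ref{lem:comp}.  This proves all the hardness statements.

It remains to see that both problems are in coNP.  A graph that is not
Berge is neither SQP nor QP, and an odd hole or odd antihole certifies
this.  For a Berge graph, the certificate is an induced subgraph $H$
that violates the definition.  To check it we use a known observation
(see \cite{MT}): a non-adjacent pair of a Berge graph is even exactly
when the graph stays Berge after we add a vertex adjacent to that pair
and to nothing else.  So the algorithm of \cite{CCLSV} tests all pairs
of $H$ and of $\overline H$ in polynomial time.  \hfill$\Box$

\section{Some consequences}\label{sec:more}

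\subsubsection*{Minimal forbidden subgraphs}

\emph{Proof of Theorem~\ref{thm:univ}.} Let $B$ be a bipartite graph
whose two classes have size at most $k$, where $k\ge1$.  Let $D$ be a
directed cycle $C$ of length $2k+2$, with the nodes on alternate sides
and each node forming its own group.  In $G_2(D)$, identify one class
of $B$ with some of the tips of the first side, and the other class
with some of the vertices $b$ of the second side.  These are two
stable sets, and at least one tip of the first side is not used.  Let
$M$ consist of the pairs between the two classes that are not edges of
$B$.  The resulting graph $G=H_C$ is $5$-colorable, has $16k+20$
vertices, and contains $B$.

By Lemmas~\ref{lem:noep} and~\ref{lem:comp}, $G$ is not QP.  So it
contains a minimal non-QP graph $H'$.  This graph is not a clique and
has no even pair, so it contains a minimal obstruction $H$.  The only
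directed cycle of $D$ is $C$.  By Lemma~\ref{lem:find}, $H$ contains
all the tips and all the vertices $b$.  So $H$ and $H'$ both contain
$B$.  \hfill$\Box$

\begin{corollary}
The number of minimal non-SQP graphs with at most $n$ vertices is
$2^{\Theta(n^2)}$.  The same holds for minimal non-QP graphs.
\end{corollary}
\emph{Proof.} There are $2^{k^2}$ bipartite graphs on two labelled
classes of size $k$.  Each is contained in a minimal forbidden graph
with at most $16k+20$ vertices, and one such graph contains at most
$(16k+20)^{2k}$ of them.  This gives the lower bound, and the upper
bound is trivial.  \hfill$\Box$

\medskip

There are only $2^{O(n\log n)}$ line graphs with at most $n$ vertices.
So the graphs listed in Conjecture~\ref{conj:h} form a vanishing
fraction of the minimal non-SQP graphs.  The conjecture fails with
four colors already.  Indeed, by Lemma~\ref{lem:find}, a minimal
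obstruction in a graph of type~$1$ contains a claw.  Its center is
$q_\alpha$, and its leaves are $x_\alpha$, $x_\beta$ and the vertex
$b$ of $A_\beta$, where $\alpha\to\beta$ is an arc of the cycle.
Holes, antiholes and line graphs contain no claw.

\subsubsection*{Complexity}

Both classes can be recognized in time $2^n n^{O(1)}$ on graphs with
$n$ vertices, by testing whether the graph is Berge and then examining
every induced subgraph.  In our reduction the number of vertices is
linear in the size of the formula.  By the sparsification lemma
\cite{IPZ}, neither class can therefore be recognized in time
$2^{o(n)}$ unless the Exponential Time Hypothesis fails.  This holds
for the inputs of Theorem~\ref{thm:main}.  Since QP is closed under
complementation, its recognition is also coNP-complete for Berge
graphs whose vertices can be covered by five cliques.

Bipartite graphs are SQP, so both problems are trivial with two
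colors.  We have not determined their complexity for $3$-colorable
graphs, nor that of QP for $4$-colorable graphs.  The theorem of
\cite{CS12} suggests that the $3$-colorable case is polynomial, in
which case the first item of Theorem~\ref{thm:main} would be best
possible.

\end{document}
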